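\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{A Short Computation of the Floer Cohomology of Dehn Twists along a Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Eftekhary's formula for the Floer cohomology,
with its module structure, of a product of Dehn twists along a forest of
curves on a closed surface of genus $g>1$. Twists of both signs are included.
\end{abstract}
\maketitle

\section{Introduction}

The Floer complex of an area-preserving diffeomorphism of a closed oriented
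surface $\Sigma$ is generated by its fixed points, and its differential counts
holomorphic strips joining them. For genus $g>1$, Seidel \cite{Sei2} showed
that all \emph{monotone} representatives of a mapping class have the same Floer
cohomology $HF^*$. It is a $\Z/2$-graded module over $H^*(\Sigma;\Z/2)$ under
the quantum cup product.

Seidel \cite{Sei1} computed $HF^*$ for twists along disjoint curves, and
Gautschi \cite{Gau} for classes without pseudo-Anosov components. Eftekhary
\cite{Eft} found a closed formula for twists along intersecting curves of the
following kind. Cotton-Clay \cite{CC} later gave an algorithm for an arbitrary
class, which starts from its Nielsen--Thurston normal form.

\begin{defn}
Simple closed curves $\alpha_1,\dots,\alpha_n$, $n\ge1$, on a closed oriented
surface $\Sigma$ of genus $g>1$ \emph{form a forest} if each pair is disjoint
or has a single transverse crossing, and the graph with a vertex for each curve
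and an edge for each crossing has no cycles. Following \cite{Eft}, we speak of
an \emph{acceptable setting} if in addition no $\alpha_i$ is null-homologous.
\end{defn}

Our purpose is to reprove the main result of \cite{Eft}.

\begin{thm}[Eftekhary]\label{thm:intro}
In an acceptable setting, let $C=\bigcup_i\alpha_i$ and let $T$ be the product,
in any order, of one positive Dehn twist along each $\alpha_i$. Then
$HF^*(T)\cong H^*(\Sigma,C;\Z/2)$ as $\Z/2$-graded $H^*(\Sigma;\Z/2)$-modules.
\end{thm}

The plan is that of \cite{Sei1,Gau,Eft}: perturb $T$ by a small Hamiltonian
flow, keep the trajectories away from the twists, and compare with Morse
theory. Each of the three substantial steps of \cite{Eft} is replaced by a short
argument.

In section~\ref{sec:morse} the Morse function is given near $C$ by a formula.
There is no inductive construction making the curves into gradient lines. That
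a forest prevents a point from returning after a large displacement was
observed in \cite[Theorem 2.3]{Eft}; in suitable coordinates the observation
determines the fixed set of $T$ exactly.

In section~\ref{sec:energy} the homological input comes from one application of
the Picard--Lefschetz formula. We keep Eftekhary's two ideas of looking at a
leaf and at a domain of greatest multiplicity \cite[Lemmas 3.5, 3.6]{Eft}. The
new point is that they apply directly to the Picard--Lefschetz coefficients,
so that the reordering of the twists and all the matrix calculations disappear.

In the same section the trajectories are confined by integrating one invariant
two-form, with no neck-stretching. This is a variant of the local energy
argument of Hutchings and Sullivan \cite{HS}, also used in \cite{YZ}.

Section~\ref{sec:main} finishes the proof, and then extends it to twists of
both signs (theorem~\ref{thm:general}). We quote only general facts from Morse
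and Floer theory; no result of \cite{Eft} is used. Positive twists are
right-handed. Chains and homology are integral, and the cohomology groups in
our theorems have coefficients in $\Z/2$.

\section{A Simple Morse Function}\label{sec:morse}

It costs nothing to allow signs here. Let the $\alpha_i$ form a forest, and fix
signs $\sigma_i=\pm1$ which agree whenever two curves cross. Write $C_\pm$ for
the union of the curves of sign $\pm1$. In theorem~\ref{thm:intro} all
$\sigma_i$ equal $1$.

For some large $\ell$, choose annuli $A_i=(\R/\ell\Z)\times[-2,2]$ in $\Sigma$
with oriented coordinates $(x_i,y_i)$ and cores $\alpha_i=\{y_i=0\}$. We
arrange that $A_i$ and $A_j$ are disjoint unless their cores cross. If they do
cross, then $A_i\cap A_j$ is a square with coordinates $(y_i,y_j)\in[-2,2]^2$,
on which $dx_i=\pm dy_j$ and $dx_j=\mp dy_i$. No three annuli meet, since the
graph has no triangle. Let $\omega$ be any area form equal to $dx_i\wedge dy_i$
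on each $A_i$.

Take a smooth function $f$ with $f=0$ for $y\le-1$, $f=\ell$ for $y\ge1$, and
$0<f<\ell$ in between. The twist of sign $\sigma_i$ along $\alpha_i$ is
\[
T_i(x_i,y_i)=(x_i+\sigma_if(y_i),\,y_i).
\]
It preserves $\omega$ and $y_i$, and it moves exactly the points of
$U_i=\{|y_i|<1\}$. Put $N=\bigcup_iU_i$. Since the numbering is arbitrary, we
may assume $T=T_n\circ\dots\circ T_1$.

\begin{prop}\label{prop:morse}
There is a Morse function $h$ on $\Sigma$ with the following properties, where
$S=\{|h|\le1\}$.

\noindent\textbf{(H1)} The values $\pm1$ are regular, $\{h\le-1\}$ and
$\{h\ge1\}$ are regular neighborhoods of $C_+$ and $C_-$ respectively, and
$S\cap\overline N=\emptyset$.

\noindent\textbf{(H2)} Every critical point lies in $S$ or in $N$.

\noindent\textbf{(H3)} If $p\in\partial N$ and $|y_i(p)|=1$, then
$\sigma_iy_i\,\partial h/\partial y_i>0$ at $p$.

\noindent\textbf{(H4)} Each component of $S$ contains at least three critical
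points, and their indices differ by at most one.
\end{prop}

\begin{proof}
Let $\kappa\ge0$ be an even bump function supported in $(-2,2)$, with
$\kappa(1)=2$ and with $\kappa'(y)<0$ whenever $y>0$ and $\kappa(y)>0$. Start
with
\[
h=-\sum_i\sigma_i\,\kappa(y_i),
\]
each term being extended by zero. Overlapping terms have the same sign, so
$|h|\ge2$ on $\overline N$ and every critical point with $h\neq0$ lies on $C$.
Properties (H1)--(H3) follow. They survive a small perturbation near $C$ which
makes $h$ Morse there.

Now redefine $h$ in the interior of $S$, keeping $|h|<1$. Each component of $S$
is a connected cobordism with nonempty boundary. We can therefore make $h$ Morse
on it with no local minimum if it meets $\{h=-1\}$, and with no local maximum
otherwise \cite[Theorem 8.1]{Mil}. Adding cancelling pairs of the two permitted
indices gives (H4).
\end{proof}

\begin{lem}\label{lem:fix}
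$T$ has no fixed point in $N$.
\end{lem}

\begin{proof}
Suppose $p\in N$ is fixed. Apply $T_1,\dots,T_n$ in turn, and let
$i_1<\dots<i_k$ index the twists which actually move the point. This gives
points $p=p_0,p_1,\dots,p_k=p$, where $p_{r-1}$ and $p_r$ are distinct points
of $U_{i_r}$. As $p\in N$ we have $k\ge1$, and hence $k\ge2$. If $k\ge3$, then
$i_1,\dots,i_k$ is a cycle in the forest. If $k=2$, then $p_0$ and $p_1$ lie in
the square $U_{i_1}\cap U_{i_2}$ and have the same coordinates $y_{i_1}$ and
$y_{i_2}$, so they coincide. Both are impossible.
\end{proof}

Define $X_h$ by $\omega(X_h,\cdot)=-dh$, let $\psi^t$ be its flow, and put
\[
\phi=T\circ\psi^\epsilon .
\]
This map preserves $S$ and equals $\psi^\epsilon$ there. We write $\mu$ for the
Morse index of $h$.

\begin{thm}\label{thm:fixed}
For small $\epsilon>0$, the fixed points of $\phi$ are the critical points of
$h$ in $S$. They are nondegenerate, and $\det(1-d\phi_p)$ has sign
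$(-1)^{\mu(p)}$.
\end{thm}

\begin{proof}
Outside $\overline N$ the maps $\phi$ and $\psi^\epsilon$ have the same fixed
points. For small $\epsilon$ those of $\psi^\epsilon$ are the critical points
of $h$, and they are nondegenerate with the stated sign. By (H2) it remains to
exclude fixed points in $\overline N$.

If these exist for a sequence $\epsilon\to0$, they accumulate at a fixed point
$p\in\overline N$ of $T$. By lemma~\ref{lem:fix}, $p\in\partial N$. So every
twist fixes $p$, and $|y_i(p)|=1$ for some $i$. Near $p$ consider the function
$\xi=-\sigma_i\,y_i(p)\,x_i$. Since $dx_i(X_h)=-\partial h/\partial y_i$, (H3)
says that $\psi^\epsilon$ strictly increases $\xi$. The twist $T_i$ does not
decrease $\xi$: it changes $\sigma_ix_i$ by $f\ge0$ near $y_i=-1$, and by
$f-\ell\le0$ near $y_i=1$. Any other twist $T_j$ either is the identity near
$p$, or preserves $y_j$ and hence $\xi$. Thus $\xi\circ\phi>\xi$ on a fixed
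neighborhood of $p$ for all small $\epsilon$, a contradiction.
\end{proof}

\section{Energy near the Twists}\label{sec:energy}

Let $M=([0,1]\times\Sigma)/(1,q)\sim(0,Tq)$ be the mapping torus of $T$. It
contains $S\times S^1$. The map $(t,q)\mapsto(t,\psi^{\epsilon t}q)$ identifies
the mapping torus of $\phi$ with $M$, and its part over $S$ with $S\times S^1$.

An invariant two-form on $\Sigma$ induces a closed two-form on a mapping torus.
A map is \emph{monotone} if the class induced by $\omega$ is a real multiple of
the Euler class $e$ of the vertical tangent bundle. Hamiltonian isotopies
preserve this condition \cite[Lemma 6]{Sei2}, so $\phi$ is monotone if $T$ is.

Let $J=(J_t)_{t\in\R}$ be a family of $\omega$-compatible complex structures
with $J_{t+1}=\phi^*J_t$. A \emph{trajectory} between fixed points $p_\pm$ is a
map $u:\R^2\to\Sigma$ with
\[
u(s,t)=\phi(u(s,t+1)),\qquad \partial_su+J_t(u)\,\partial_tu=0,\qquad
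\lim_{s\to\pm\infty}u(s,\cdot)=p_\pm .
\]

Call a $2$-chain $Z$ in $M$ \emph{connecting} if
$\partial Z=(p_+-p_-)\times S^1$ for some $p_\pm\in S$. Cycles are examples, and
so are the cylinders defined by trajectories. Let $e(Z)$ be the Euler number of
the vertical tangent bundle over $Z$, relative to the constant trivializations
over $p_\pm\times S^1$. For small $\epsilon$ the Conley--Zehnder indices in
these trivializations are given by Morse indices \cite[\S7]{SZ}, so the usual
index formula (see \cite[\S2.2]{CC}) reads
\begin{equation}\label{eq:index}
\ind(u)=\mu(p_-)-\mu(p_+)+2e(u).
\end{equation}
The aim of this section is the following statement.

\begin{prop}\label{prop:confine}
In the situation of theorem~\ref{thm:intro}, $\phi$ is monotone, and every
trajectory $u$ which leaves $S$ has $e(u)<0$.
\end{prop}

The two lemmas below still allow signs. Let $Z$ be a connecting chain. Cutting
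it along a fiber and projecting to $\Sigma$ gives a $2$-chain with boundary
$T\beta-\beta$, where $\beta$ is a $1$-chain with $\partial\beta=p_+-p_-$.
Apply the Picard--Lefschetz formula to $T_1,\dots,T_n$ in turn. It shows that
$T\beta-\beta$ is a cycle in $\overline N$, homologous there to
$\sum_ic_i\alpha_i$, where
\begin{equation}\label{eq:PL}
\sigma_ic_i=\alpha_i\cdot\beta+\sum_{j<i}c_j\,(\alpha_i\cdot\alpha_j).
\end{equation}
The projected chain thus defines a class in
$H_2(\Sigma,\overline N)=H_2(\Sigma,C)$, which we call the \emph{domain} of
$Z$. It is a combination $D=\sum_jm_jR_j$ of the components $R_j$ of
$\Sigma\setminus C$, with
\[
\partial D=\sum_ic_i\alpha_i .
\]
Each $R_j$ contains one component $S_j$ of $S$, and $m_j$ is the intersection
number of $Z$ with $z\times S^1$ for any $z\in S_j\setminus\{p_\pm\}$. We regard
$D$ as an integer-valued function which jumps by $\pm c_i$ across $\alpha_i$.

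\begin{lem}\label{lem:domain}
\textup{(a)} The curves with $c_i\ne0$ are pairwise disjoint.

\textup{(b)} Suppose $D$ is not constant. Cut $\Sigma$ along the curves in
\textup{(a)}, and let $F$ be a piece on which $D$ is maximal. If all curves in
$\partial F$ have the same sign, then $\partial F$ is a single curve.

\textup{(c)} If $D$ is a constant $m$, then $Z$ is homologous to
$m[\Sigma]+\beta_0\times S^1$ for some $1$-chain $\beta_0$ in $S$.
\end{lem}

\begin{proof}
(a) Otherwise the forest spanned by these curves has a leaf $\alpha_i$ with
exactly one neighbor $\alpha_j$. Then $0=\alpha_i\cdot\partial D=\pm c_j$,
which is false.

(b) By (a) and \eqref{eq:PL}, $\alpha_i\cdot\beta=\sigma_ic_i$ whenever
$c_i\neq0$. Since $D$ drops on leaving $F$, the piece $F$ is an embedded
subsurface, and $c_i\ge1$ for each $\alpha_i\subset\partial F$ once these
curves are oriented as its boundary. Since $\partial\beta=p_+-p_-$,
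\[
1\ \ge\ |\partial F\cdot\beta|\ =\sum_{\alpha_i\subset\partial F}c_i .
\]
So the sum has only one term.

(c) Now all $c_i$ vanish, and \eqref{eq:PL} gives $\alpha_i\cdot\beta=0$ for
all $i$. By (H1) and Lefschetz duality, intersection numbers identify
$H_1(\Sigma,S)$ with the dual of $H_1(C)$. The $\alpha_i$ form a basis of
$H_1(C)$ because the graph is a forest. Hence $\beta$ is homologous to a chain
$\beta_0$ in $S$. The cycle $Z-\beta_0\times S^1$ meets the fiber in a
null-homologous cycle. By the Wang sequence
$H_2(\Sigma)\to H_2(M)\to H_1(\Sigma)$ it is a multiple of the fiber, and
comparing domains shows that the multiple is $m$.
\end{proof}

\begin{lem}\label{lem:energy}
If a trajectory $u$ leaves $S$ and its domain is a constant $m$, then $m>0$.
\end{lem}

\begin{proof}
Choose a smooth function $\rho$ of $|h|$ which is zero on $S$, positive
elsewhere, and constant on $\overline N$. Both $\psi^\epsilon$ and $T$ preserve
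$\rho$. So $\rho\,\omega$ induces a closed form on the mapping torus of $\phi$,
and this form vanishes over $S$. Lemma~\ref{lem:domain}(c) gives
\[
m\int_\Sigma\rho\,\omega=\int_{\R\times[0,1]}u^*(\rho\,\omega)
=\int_{\R\times[0,1]}\rho(u)\,|\partial_su|_{J_t}^2\,ds\,dt .
\]
Some path $u(\cdot,t)$ runs from $p_-\in S$ to a point outside $S$. It has
nonzero velocity somewhere outside $S$, so the last integral is positive.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:confine}]
All signs are equal and no $\alpha_i$ bounds, so by lemma~\ref{lem:domain}(b)
the domain of every connecting chain $Z$ is a constant $m$. Both $\omega$ and
$e$ vanish on $\beta_0\times S^1$, since over $S\times S^1$ the form and the
bundle are pulled back from $S$. By lemma~\ref{lem:domain}(c),
\[
\int_Z\omega=m\int_\Sigma\omega,\qquad e(Z)=m\,\chi(\Sigma).
\]
Applied to cycles, this says that $T$, and hence $\phi$, is monotone. Applied
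to a trajectory leaving $S$, it gives $e(u)<0$ by lemma~\ref{lem:energy}.
\end{proof}

\section{Main Theorem}\label{sec:main}

Recall the definitions of \cite{Sei2}, in cohomological form. Let $\phi$ be
monotone, and choose $J$ so that every trajectory is \emph{regular}, meaning
that its linearized operator is onto. The complex is generated by the fixed
points and graded by the sign of $\det(1-d\phi_p)$. The coefficient of $p_-$ in
the differential of $p_+$ counts the trajectories of index one, modulo
translation. The action of $H^k(\Sigma)$ counts the trajectories of index $k$
for which $u(0,0)$ lies on a generic cycle Poincar\'e dual to the given class.
The resulting module depends only on the mapping class, and by Moser's theorem
not on $\omega$.

We quote two standard analytic results.

\begin{thmA}[{\cite[\S\S4--5]{FHS}}]
Let $J$ be prescribed over $S$. For a generic extension to $\Sigma$, every
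trajectory which leaves $S$ is regular.
\end{thmA}

This is the usual local form of transversality. It suffices to vary $J$ near
the image of one point $(s,t)$ with $\partial_su(s,t)\neq0$ and
$u(s,t)\notin\{p_\pm\}\cup u(\R\setminus\{s\},t)$. Such points are dense, so
one of them is mapped outside $S$.

\begin{thmB}[{\cite[Theorem 7.3]{SZ}}]
Let $I$ be a compatible complex structure on $\Sigma$ such that the gradient
flow of $h$ for the metric $\omega(\cdot,I\cdot)$ is Morse--Smale. For all
small $\epsilon>0$, every solution $w:\R\times S^1\to\Sigma$ of
\begin{equation}\label{eq:ham}
\partial_sw+I(\partial_tw-\epsilon X_h)=0
\end{equation}
joining critical points $p_\pm$ with $\mu(p_-)-\mu(p_+)\le1$ is regular and
independent of $t$. It is thus a flow line of $-\epsilon\nabla h$.
\end{thmB}

\begin{proof}[Proof of theorem~\ref{thm:intro}]
Choose $I$ as in theorem~B, by rescaling a Morse--Smale metric conformally, and
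then choose $\epsilon$ small. By proposition~\ref{prop:confine}, $\phi$ is
monotone. Put $J_t=(\psi^{\epsilon t})^*I$ over $S$, and extend $J$ as in
theorem~A. A trajectory leaving $S$ would be regular and nonconstant, so its
index would be positive. But it would have $e(u)\le-1$ by
proposition~\ref{prop:confine}, and then $\ind(u)\le0$ by \eqref{eq:index}.
Hence all trajectories lie in $S$.

The substitution $w(s,t)=\psi^{\epsilon t}(u(s,t))$ identifies them with the
solutions of \eqref{eq:ham} in $S$. By (H4), theorem~B applies to all of these.
So they are regular, and they are flow lines of $-\epsilon\nabla h$.
Conversely, a flow line between critical points in $S=\{|h|\le1\}$ stays in $S$
and gives a trajectory.

Together with theorem~\ref{thm:fixed}, this identifies the Floer complex with
the Morse cochain complex of $h|_S$, graded modulo $2$. Moreover
$u(0,0)=w(0,0)$. The quantum action therefore counts the intersections of flow
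lines with a cycle, which is the Morse-theoretic description of the cup product
(see \cite{Vit}). By excision and (H1), we obtain isomorphisms of graded
$H^*(\Sigma)$-modules
\begin{equation}\label{eq:answer}
HF^*(T)\cong H^*(S,\{h=-1\})\cong H^*(\Sigma\setminus C_-,C_+).
\end{equation}
Here $C_-=\emptyset$ and $C_+=C$, which proves the theorem.
\end{proof}

We end with twists of both signs. The next statement contains
\cite[Theorem 4.6]{Eft}, and it also allows separating curves. We give it in
the form quoted in \cite{CC}, which agrees with theorem~\ref{thm:intro}. In
\cite[Theorem 4.6]{Eft} the roles of the two signs are exchanged, which amounts
to passing to the Poincar\'e dual convention.

\begin{thm}\label{thm:general}
Let non-contractible curves $\alpha_1,\dots,\alpha_n$ form a forest, and give
them signs which agree on any two curves that cross or are isotopic. Let $T$ be
the product, in any order, of the twists with these signs. Then
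$HF^*(T)\cong H^*(\Sigma\setminus C_-,C_+)$ as $\Z/2$-graded
$H^*(\Sigma)$-modules.
\end{thm}

Something must be added, because domains need no longer be constant: opposite
twists along a bounding pair act trivially on homology. The next lemma takes
the place of constancy. Its proof reflects the linear behavior of winding
numbers under Dehn twists \cite{HJ}.

\begin{lem}\label{lem:euler}
In the situation of theorem~\ref{thm:general}, if the domain $D$ of a connecting
chain $Z$ is nonnegative and nonzero, then $e(Z)<0$.
\end{lem}

\begin{proof}
Since the graph is a forest, there is a nowhere vanishing vector field $V$ on
$\overline N$ which is constant in each chart $(x_i,y_i)$. Extend it to
$\Sigma$ so that it vanishes at one point $z_j\in S_j\setminus\{p_\pm\}$ of each
region, with index $e_j$, and nowhere else. In its chart $dT_i$ is a shear, so
the linear homotopy from $V$ to $(T_i)_*V$ has no zeros in $\overline N$.
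Combining these homotopies gives a section of the vertical tangent bundle of
$M$ which equals $V$ on $S\times S^1$ and has no zeros elsewhere. Thus
$e(Z)=\sum_jm_je_j$.

For $k\geq1$ let $F_k$ be the closure of $\{D\ge k\}$. By
lemma~\ref{lem:domain}(a) it is a subsurface bounded by disjoint curves
$\alpha_i$, and $V$ makes a constant angle with each of them. The
Poincar\'e--Hopf theorem gives
\[
e(Z)=\sum_{k\ge1}\ \sum_{z_j\in F_k}e_j=\sum_{k\ge1}\chi(F_k).
\]
No component of any $F_k$ is a disk, so no term is positive. For $k=\max D$, no
component is an annulus either: its two boundary curves would have the same
sign, contrary to lemma~\ref{lem:domain}(b). So that term is negative.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:general}]
The derivation of \eqref{eq:answer} used the hypotheses of
theorem~\ref{thm:intro} only through proposition~\ref{prop:confine}. We show
that its two conclusions hold for a suitable $\omega$. (For disjoint twists of
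mixed signs, Gautschi \cite{Gau} likewise adjusts the area form.)

Regard $m_j$, $e$ and $\omega$ as linear functions on $H_2(M;\R)$, and consider
the rational polyhedral cone on which $e=0$ and all $m_j\ge0$. An integral class
in this cone has $D=0$ by lemma~\ref{lem:euler}, so $\omega$ vanishes on it by
lemma~\ref{lem:domain}(c). Hence $\omega$ vanishes on the cone. By Farkas'
lemma, $\omega+\sum_jt_jm_j$ is a multiple of $e$ for some $t_j\ge0$. Add to
$\omega$, for each $j$, a nonnegative two-form of mass $t_j$ supported in
$S_j\setminus\bigcup_iA_i$. This makes $T$ monotone. Define $\psi^t$ and $\phi$
using the new form.

Now let $u$ be a trajectory which leaves $S$. By (H4) each $S_j$ contains a
fixed point $z\ne p_\pm$ of $\phi$, and $m_j$ is the algebraic number of points
of the cylinder at which $u=z$. The map $u$ and the constant map $z$ solve the
same Cauchy--Riemann equation, so these points count positively by the
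similarity principle \cite[\S2]{FHS}. Thus $D\ge0$. Lemma~\ref{lem:energy}
excludes $D=0$, and lemma~\ref{lem:euler} gives $e(u)<0$.
\end{proof}

\end{document}
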